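\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notion}[theorem]{}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\uK}{\underline{\mathrm{K}}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\dd}{\widetilde{\mathbb{I}}}

\begin{document}

\title[Real rank zero limits of 1-NCCW complexes]
{Total K-theory of quotients and the classification of real rank zero limits of 1-NCCW complexes}
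\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all real rank zero inductive limits of 1-dimensional noncommutative CW complexes. More precisely, we prove the following:

(i) These algebras, and the homomorphisms between them, are classified by the scaled ordered $\K_0$-group together with the total K-theory of the quotients.

(ii) Such an algebra is an AD algebra if and only if it is K-pure, as An, Eilers, Gong and Liu expected.

(iii) The classification fails in dimension two, even for $\mathcal{Z}$-stable algebras of stable rank one and even if the total K-theory of every subquotient is used.
\end{abstract}

\maketitle

\section{Introduction}

Elliott classified the AT algebras of real rank zero by their scaled ordered $\K_*$-groups \cite{Ell}. Examples of Gong \cite{G} and of Dadarlat and Loring \cite{DL3} show that larger classes of non-simple algebras need the total K-theory
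$$
\uK(A)=\bigoplus_{n\geq 0}\K_*(A;\Z_n),
$$
viewed as an ordered module over the Bockstein operations $\Lambda$. This invariant classifies the AD algebras of real rank zero \cite{Ei,DL3} and, by a theorem of Dadarlat and Gong \cite{DG}, the A$\mathcal{HD}$ algebras of real rank zero. See \cite{ALM} for the necessity of the individual operations.

For inductive limits of 1-dimensional noncommutative CW (1-NCCW) complexes, the known classifications restrict the building blocks. Robert \cite{Ro} treated blocks with trivial $\K_1$. In real rank zero, An, Elliott, Li and Liu \cite{AELL} treated generalized dimension drop algebras, and An, Liu and Zhang \cite{ALZ} treated direct sums of blocks with a single interval. An, Eilers, Gong and Liu \cite{AEGL} then found that general blocks behave differently: a real rank zero limit need not be K-pure, and it is not determined by its total K-theory. They classified the unital full extensions with trivial boundary maps of real rank zero A$\mathcal{HD}$ algebras (with stable ideal) by the total K-theory of the ideal, the extension and the quotient \cite[Theorem 1.3]{AEGL}; see also \cite{AL,ALL}. They offered this as evidence that the total K-theory of ideals and quotients is sufficient for classification. They also expected every K-pure real rank zero limit of 1-NCCW complexes to be an AD algebra.

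In this paper, we prove the first assertion in dimension one, disprove it in dimension two, and prove the second. Let $\fA$ be the class of all real rank zero inductive limits of sequences of 1-NCCW complexes. Let $\Inv(B)$ consist of the scaled ordered group $\K_0(B)$ and the total K-theory of the quotients of $B$, with the natural maps between them (Definition \ref{inv}).

\begin{theorem}\label{A} {\rm (Theorem \ref{class})}
Let $B,B'\in\fA$. Every morphism $\Inv(B)\to\Inv(B')$ is induced by a homomorphism $B\to B'$, which is unique up to approximate unitary equivalence. Every isomorphism $\Inv(B)\cong\Inv(B')$ is induced by an isomorphism $B\cong B'$.
\end{theorem}

No assumption is made on the blocks, the ideal lattice, fullness, units or $\mathcal Z$-stability, and the total K-theory of ideals is not needed. When there are finitely many ideals, the scaled ordered $\K_*$-group already suffices (Corollary \ref{finite}).

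\begin{theorem}\label{B} {\rm (Theorem \ref{pure})}
An algebra $B\in\fA$ is an AD algebra if and only if it is K-pure. It is an AT algebra if and only if $\K_1(B/I)$ is torsion free for every ideal $I$.
\end{theorem}

Thus the obstruction used in \cite[Theorem 1.1]{AEGL} is the only one. It also follows that the algebras classified in \cite{AELL,ALZ} are AD algebras, which answers a question raised in \cite{ALZ}.

\begin{theorem}\label{C} {\rm (Theorem \ref{two})}
There are two unital $\mathcal Z$-stable inductive limits of 2-NCCW complexes, of real rank zero and stable rank one, which are not stably isomorphic although the ordered total K-theories of all their subquotients are isomorphic, compatibly with the natural maps and the units.
\end{theorem}

Our strategy is to attach to each interval of a block a projection in the limit which controls the spectrum on that interval. Existence and uniqueness then become systems of linear inequalities in a dimension group, which can be solved one coordinate at a time. The pairing of eigenvalues, and the splitting of a map into a small part and a finite dimensional part, go back to Elliott and Gong \cite{EG}; they were adapted to 1-NCCW complexes in \cite{Liu,ALZ}. The description of $\KK$ through the cell structure is in the spirit of \cite{AE}, and the use of traces and determinants follows \cite{NT}.

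We remark that Theorem \ref{A} does not formally contain \cite[Theorem 1.3]{AEGL}, where $\K_0$ may have torsion. Torsion in $\K_0$ is also what makes Theorem \ref{C} possible. We do not determine the range of $\Inv$ on $\fA$.

\section{Preliminaries}

Homomorphisms need not be unital. Representations are finite dimensional and may be degenerate. Inequalities and absolute values of tuples are taken entrywise.

\begin{definition}
A \emph{block} is a unital 1-NCCW complex
$$
A=\{(f,a)\in C([0,1],F_2)\oplus F_1: f(0)=\varphi_0(a),\ f(1)=\varphi_1(a)\},
$$
where $\varphi_0,\varphi_1:F_1\to F_2$ are unital homomorphisms of finite dimensional $C^*$-algebras. The simple summands of $F_1$ and $F_2$ are the \emph{vertices} $v\in V$ and the \emph{edges} $e\in E$. They give representations $\theta_v$ and $\pi_{e,t}$, $0\le t\le1$. The \emph{points} of $A$ are the irreducible representations $\theta_v$ and $\pi_{e,t}$, $0<t<1$. For $U\subset(0,1)$, let $\#_e(\pi,U)$ be the number of summands $\pi_{e,t}$ of a representation $\pi$ with $t\in U$.

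Let $\alpha_e,\beta_e\in\Z_+^V$ be the multiplicity vectors of $\pi_{e,0},\pi_{e,1}$. For an $E$-tuple $D$ in any abelian group, put
$$
\partial D=\sum_e D_e(\beta_e-\alpha_e).
$$
Then $\K_0(A)=\ker\partial^{\rm t}\subset\Z^V$, with the induced order, and $\K_1(A)=\Z^E/\partial^{\rm t}\Z^V$ \cite{GLN}. A continuous map $r:[0,1]\to[0,1]$ fixing $0$ and $1$ gives an endomorphism $\sigma_r(f,a)=(f\circ r,a)$, homotopic to the identity.
\end{definition}

Blocks have stable rank one and are semiprojective \cite{ELP}. Hence, by \cite{Bl}, a homomorphism from a block to an inductive limit is a pointwise limit of homomorphisms factoring through finite stages, and a pointwise convergent sequence of homomorphisms from a block is eventually homotopic to its limit. For a block $A$, the functor $\KK(A,-)$ commutes with inductive limits \cite{RS}, and $\KK(A,Q)=\mathrm{Hom}_\Lambda(\uK(A),\uK(Q))$ for separable $Q$ \cite{DL2}.

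The dimension drop algebra $\dd_q$ is the block with two one-dimensional vertices and one edge, with $\alpha=(q,0)$ and $\beta=(0,q)$. An \emph{AD algebra} is an inductive limit of finite direct sums of matrix algebras over $\mathbb C$, $C[0,1]$, $C(\T)$ and the $\dd_q$. An algebra $B$ is \emph{K-pure} if $\K_*(I)\to\K_*(B)$ is injective with pure image for every ideal $I$.

\begin{definition}\label{inv}
Let $A,B$ have stable rank one and approximate units of projections. For $p\in\K_0^+(A)$, let $I(p)$ be the ideal generated by a projection of class $p$, and write $A/p=A/I(p)$. A \emph{morphism} $\gamma:\Inv(A)\to\Inv(B)$ consists of a positive homomorphism $\gamma:\K_0(A)\to\K_0(B)$ with $\gamma(\Sigma A)\subset\Sigma B$, and $\Lambda$-homomorphisms
$$
\gamma_p:\uK(A/p)\to\uK(B/\gamma(p)),\qquad p\in\K_0^+(A).
$$
We require that $\gamma_0$ extend $\gamma$, and that for $p\le q$ the maps $\gamma_p,\gamma_q$ commute with those induced by $A/p\to A/q$ and $B/\gamma(p)\to B/\gamma(q)$.
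\end{definition}

The functor $\Inv$ is invariant under approximate unitary equivalence. It is also invariant under homotopy, because homotopic projections generate the same ideal.

\begin{notion}
Let $B\in\fA$. Cutting down by an approximate unit of projections, we write $B=\varinjlim B_n$ with each $B_n$ a block. All connecting and limit maps are denoted by $\iota$, and are often suppressed. We use the following standard facts \cite{BP,LR,Zh}. Hereditary subalgebras of $B$ have approximate units of projections, and all boundary maps vanish. So we regard $\K_*(I)$ as a subgroup of $\K_*(B)$, and then
$$
\K_1(I+J)=\K_1(I)+\K_1(J),\qquad \K_1(I\cap J)=\K_1(I)\cap\K_1(J).
$$
The group $G=\K_0(B)$ is unperforated and has Riesz interpolation. For $w\in G^+$, we have $\K_0(B/w)=G/G(w)$ as ordered groups, where $G(w)$ is the order ideal generated by $w$.

By \cite{EHS}, $G$ is an inductive limit of ordered groups $\Z^r$. Finitely many elements and relations in $G$, in its quotients $G/G(w)$, or in their tensor products with fixed groups, can therefore be lifted to a single $\Z^r$. We call this \emph{passing to coordinates}, and write $g^{(i)}$ for the $i$-th coordinate of a lift of $g$.
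\end{notion}

\begin{notion}
For a block $A$, let $\cR(A)$ be the group of real functions on equivalence classes of representations which are additive under direct sums, vanish on zero representations, and are continuous along each path $\pi_{e,t}$, $t\in[0,1]$. Order it pointwise. Define $\cT(A)$ in the same way with values in $\R/\Z$, and write $\equiv$ for equality modulo $\Z$. The elements of $\cR(A)$ are the traces of self-adjoint elements, and those of $\cT(A)$ are the determinants of unitaries. A homomorphism $\phi$ acts by $(\phi_*f)(\pi)=f(\pi\phi)$. Identifying $\K_0$-classes with rank functions, the formulas for $\K_*(A)$ give a natural exact sequence
\begin{equation}\label{four}
0\to\K_0(A)\to\cR(A)\to\cT(A)\to\K_1(A)\to0 .
\end{equation}
Let $\chi_v\in\cR(A)$ be $1$ at $\theta_v$, $0$ at the other vertices, and affine on the edges. Let $z_e\in\cT(A)$ be $t$ at $\pi_{e,t}$ and $0$ at all other points. The classes $[z_e]$ generate $\K_1(A)$, with relations given by $\chi\equiv\partial z$.

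A function is \emph{supported in} $w\in\K_0^+(A)$ if it vanishes at every point where $w$ does. If $w=[p]$ with $p\in M_k(A)$, these functions make up $\cR$ and $\cT$ of the block $pM_k(A)p$.

For $B=\varinjlim B_n$, let $\cR(B)$ and $\cT(B)$ be the algebraic direct limits. A statement about their elements means that it holds at all sufficiently late stages. The sequence \eqref{four} remains exact, and $\K_1(I(w))$ consists of the classes of elements of $\cT(B)$ supported in $w$.
\end{notion}

\begin{lemma}\label{rr}
Let $B=\varinjlim B_n\in\fA$.

{\rm (1)} If $h\in B_n$ and $0\le h\le1$, there is $w\in\K_0^+(B)$ such that
$\dim\ker(1-x(h))\le w(x)\le\operatorname{rank}x(h)$
for all points $x$ of a later stage.

{\rm (2)} If $\zeta\in\cT(B)$ is supported in $w$ and $[\zeta]=0$ in $\K_1(B)$, then $\zeta\equiv f$ for some $f\in\cR(B)$ with $|f|\le2w$.

{\rm (3)} If $y\in\K_1(I(w_i))$ for $i=1,\dots,s$, and $L\ge1$, there is $\epsilon\in\K_0^+(B)$ with $y\in\K_1(I(\epsilon))$ and $L\epsilon\le w_i$ for all $i$.
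\end{lemma}

\begin{proof}
(1) At a later stage, $h$ is within $1/4$ of a self-adjoint element with finite spectrum. Take its spectral projection for $(1/2,\infty)$ and apply Weyl's inequality.

(2) Let $w=[p]$. The class of $\zeta$ already vanishes in $\K_1(I(w))$, so $\zeta\equiv\operatorname{Tr}h$ for a self-adjoint $h$ in some $pM_k(B_m)p$. At a later stage $\|h-\sum t_jq_j\|\le1$ for orthogonal projections $q_j\le p$. Take $f=\operatorname{Tr}h-\sum\lfloor t_j\rfloor[q_j]$.

(3) Suppose first that $L=1$. As $y\in\K_1(\bigcap I(w_i))$, we have $y\in\K_1(I(\eta))$ for some positive $\eta\in\bigcap G(w_i)$. In coordinates, $\epsilon=\min(\eta,w_1,\dots,w_s)$ generates the same ideal as $\eta$.

It remains to treat $s=1$, $w_1=[p]$. By stable rank one, $y=[u]$ for a unitary $u\in pM_k(B)p$. Choose disjoint open arcs $U_1,\dots,U_L\subset\T$. The hereditary subalgebras generated by $\{g(u):g\in C_0(U_l)\}$ are orthogonal. Each carries the class $y$, because the identity of $\T$ is homotopic to a map equal to $1$ outside $U_l$. So $y\in\K_1(I([q_l]))$ for orthogonal projections $q_1,\dots,q_L\le p$. Apply the case $L=1$ to the $[q_l]$.
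\end{proof}

\begin{definition}
Let $A$ be a block and $w=(w_e)_{e\in E}$ a tuple in $\K_0^+(B)$. A homomorphism $\phi:A\to M_k(B_m)$ is \emph{$w$-controlled} if $\#_e(x\phi,(0,1))=0$ whenever $w_e(x)=0$. In that case $\phi_*z_e$ is supported in $w_e$.

For $S\subset E$, let $A_S$ be the quotient block with all the vertices of $A$ and only the edges in $S$. Put
$$
w^S=\sum_{e\notin S}w_e,\qquad G_S=\K_0(B/w^S),\qquad H_S=\Z^V/\partial\Z^S .
$$
A $w$-controlled $\phi$ induces homomorphisms $\phi_S:A_S\to M_k(B/w^S)$.
\end{definition}

The six-term sequence of $A_S\to F_1$ in the first variable gives a natural exact sequence
\begin{equation}\label{kk}
0\to H_S\otimes\K_0(Q)\to\KK(A_S,Q)\to\mathrm{Hom}(\K_1(A_S),\K_1(Q)).
\end{equation}
Here a tuple $([q_v])_{v\in V}$ goes to the class of $\bigoplus\theta_v\otimes q_v$. The class of a representation $\pi$ of $A_S$ in $\KK(A_S,\mathbb C)=H_S$ is
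\begin{equation}\label{rep}
\chi(\pi)-\partial\ell,\qquad\text{for any }\ell\in\R^S\text{ with }\ell\equiv z(\pi).
\end{equation}
This is seen by sliding each summand $\pi_{e,t}$ to $\pi_{e,0}$.

The next lemma is the reason why quotients suffice.

\begin{lemma}\label{flat}
Let $B\in\fA$, $G=\K_0(B)$ and $w\in(G^+)^E$.

{\rm (1)} If $\kappa\in G^V$ vanishes in $H_S\otimes G_S$ for all $S$, then $\kappa=\partial h$ with $h_e\in G(w_e)$.

{\rm (2)} Let $\delta_S\in H_S\otimes G_S$, $S\subset E$, be such that $\delta_S$ and $\delta_T$ agree in $H_T\otimes G_S$ whenever $S\subset T$. Then some $\kappa\in G^V$ has image $\delta_S$ for all $S$.
\end{lemma}

\begin{proof}
Pass to coordinates and put $S(i)=\{e:w_e^{(i)}>0\}$. The coordinate $i$ survives in $G_S$ exactly when $S(i)\subset S$. In (1) we get $\kappa^{(i)}\in\partial\Z^{S(i)}$ for each $i$, as required. In (2), let $\kappa^{(i)}\in\Z^V$ lift $\delta^{(i)}_{S(i)}$. By compatibility it lifts $\delta_S^{(i)}$ for every $S\supset S(i)$.
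\end{proof}

\section{The uniqueness theorem}

In this section, we show that $\Inv$ determines homomorphisms approximately. Fix a block $A$ and a finite set $F\subset A$, and put
$$
\omega(\delta)=\sup\{\|\pi_{e,s}(a)-\pi_{e,t}(a)\|:a\in F,\ e\in E,\ |s-t|\le\delta\}.
$$

\begin{definition}
A \emph{matching} between representations $\pi,\pi'$ of $A$ on the same space consists of a representation $\pi_0$ factoring through $F_1$, finitely many triples $(e_i,s_i,s_i')$ with $s_i,s_i'\in[0,1]$, and unitaries $U,U'$ such that
$$
U^*\pi U=\pi_0\oplus\bigoplus_i\pi_{e_i,s_i},\qquad U'^*\pi'U'=\pi_0\oplus\bigoplus_i\pi_{e_i,s_i'} .
$$
Its \emph{unitary} is $U'U^*$ and its \emph{width} is $\max|s_i-s_i'|$. Its \emph{flow} is the vector in $\R^E$ with entries $\sum_{e_i=e}(s_i'-s_i)$.
\end{definition}

\begin{lemma}\label{match}
Let $\Phi,\Psi:A\to C$ be homomorphisms of blocks and $\Delta\in\cR(C)^E$. Suppose that for each point $x$ of $C$ there is a matching between $x\Phi$ and $x\Psi$ of width at most $\delta$ and flow $\Delta(x)$. If $\varepsilon>3\omega(\delta)$, there is a unitary $u\in C$ with $\|u\Phi(a)u^*-\Psi(a)\|<\varepsilon$ for $a\in F$.
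\end{lemma}

\begin{proof}
For a representation $x$ of $C$, let $O_x$ be the open set of unitaries conjugating $x\Phi$ to within less than $\varepsilon$ of $x\Psi$ on $F$. Let $M_x\subset O_x$ be the set of unitaries of matchings of width at most $\delta$ and flow $\Delta(x)$. We claim that $M_x$ lies in one component $O_x^0$ of $O_x$.

Suppose that two triples on the same edge have $s_i<s_j$ and $s_i'>s_j'$. Then each of $s_i,s_j$ is within $\delta$ of each of $s_i',s_j'$. Exchanging $s_i'$ and $s_j'$ gives another matching in $M_x$. The two unitaries are joined by a rotation of the two summands, along which the error is at most $3\omega(\delta)$. After finitely many exchanges, both sequences of parameters are nondecreasing on each edge. Now absorb the pairs $(0,0)$ and $(1,1)$ into $\pi_0$.

For such a sorted matching, extend both sequences by $0$'s on the left and $1$'s on the right. Each extended sequence is determined by its representation up to a shift, and a relative shift by one place changes the flow by one. So the triples are determined by $x$, and hence so is the class of $\pi_0$. The remaining freedom in $U$ and $U'$ is multiplication by unitaries in finite dimensional commutants, whose unitary groups are connected. This proves the claim.

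Choose an element of $M_x$ at each vertex $x$ of $C$. On an edge of $C$, parametrized by $t$, their direct sums give elements of $M_0$ and $M_1$. The set $\{(t,u):u\in M_t\}$ is compact, since there are finitely many combinatorial types of matchings and $\Delta$ is continuous.

If $u\in O_t^0$, then $u\in O_{t'}^0$ for all $t'$ near $t$. Indeed, given $t_n\to t$, a subsequence of elements $u_n\in M_{t_n}$ converges to some $u_\infty\in M_t$. A path in $O_t$ from $u$ to $u_\infty$, followed by a short path to $u_n$, lies in $O_{t_n}$ for large $n$.

So $[0,1]$ can be divided into finitely many closed intervals, on each of which one constant unitary lies in every $O_t^0$. At each division point $t$, join the two constants inside $O_t^0$, using a short interval of parameters. Do likewise at $0$ and $1$ with the prescribed unitaries. This defines $u\in C$.
\end{proof}

\begin{theorem}\label{uniq}
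Let $B=\varinjlim B_n\in\fA$, let $F\subset B_n$ be finite and let $\varepsilon>0$. There is $n'\ge n$ with the following property. If $B'=\varinjlim B_m'\in\fA$ and $\phi,\psi:B_{n'}\to B_m'$ induce the same morphism $\Inv(B_{n'})\to\Inv(B')$, then a later stage of $B'$ contains a unitary $u$ with
$$
\|u\phi\iota(a)u^*-\psi\iota(a)\|<\varepsilon,\qquad a\in F.
$$
\end{theorem}

\begin{proof}
\emph{Step 1: the choice of $n'$.} Let $A=B_n$, and call the elements of $\ker\partial$ cycles. For each $S\subset E$, the integral cycles supported in $S$ form a lattice in the space of real cycles supported in $S$. Choose an integer $c_0\ge1$ bounding the covering radii of these lattices in the supremum norm. Put $c=c_0+8$ and $d=6c+2$, and choose $N\ge4d$ with $5\omega(2d/N)<\varepsilon$.

Cut each edge into $N$ equal pieces. This presents $A$ as a block $\tilde A$ with edges $(e,k)$, $1\le k\le N$, whose data we mark with a tilde. The cycles of $\tilde A$ are constant in $k$ and correspond to those of $A$. So $c_0$ also works for $\tilde A$.

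Let $g_k$ be $0$ on $[0,\frac{k-1}N]$, $1$ on $[\frac kN,1]$, and affine in between. On the edge $e$ we have $\tilde z_{e,k}\equiv g_k$. The new vertex at $k/N$ has $\tilde\chi=g_k-g_{k+1}$ there, and an old vertex $v$ has $\tilde\chi_v=\alpha_{ev}(1-g_1)+\beta_{ev}g_N$.

Let $r_0$ be $0$ on $[0,\frac1N]$, $1$ on $[1-\frac1N,1]$, and affine in between. Put $j=\iota\sigma_{r_0}$ and $W_k=(\frac{k-2}N,\frac{k+1}N)$. Apply Lemma \ref{rr}(1) to rank one bump functions on the edge $e$ which equal $1$ on $r_0^{-1}((\frac{k-1}N,\frac kN))$, and which vanish outside $r_0^{-1}(W_k)$ if $1<k<N$. We get classes $w_{e,k}$ such that $j$ is $w$-controlled on $\tilde A$ and
\begin{equation}\label{window}
w_{e,k}(x)\le\#_e(xj,W_k),\qquad 1<k<N .
\end{equation}

Choose a finite set $\Xi\subset\Z^{\tilde V}$ such that the intersection of $\tilde\partial^{\rm t}\R^{\tilde V}$ with each closed orthant is generated, as a cone, by vectors $\tilde\partial^{\rm t}\xi$ with $\xi\in\Xi$. Put $w_\xi=\langle|\tilde\partial^{\rm t}\xi|,w\rangle$. Modulo $\Z$, the function $j_*\langle\xi,\tilde\chi\rangle$ equals $\langle\tilde\partial^{\rm t}\xi,j_*\tilde z\rangle$, which is supported in $w_\xi$. By Lemma \ref{rr}(2), there are $p_\xi\in\K_0(B)$ with
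\begin{equation}\label{test}
|j_*\langle\xi,\tilde\chi\rangle-p_\xi|\le2w_\xi,\qquad\xi\in\Xi .
\end{equation}
Let $n'$ be a stage at which all of this holds.

\emph{Step 2: a bounded flow.} Put $\Phi=\phi j$, $\Psi=\psi j$ and $w'=\phi_*w=\psi_*w$. Both maps are $w'$-controlled. Since $\phi$ and $\psi$ induce the same map on $\uK(B_{n'}/w^S)$, we have $\KK(\Phi_S)=\KK(\Psi_S)$ for all $S\subset\tilde E$. We claim that there is $D\in\cR(B')^{\tilde E}$ with
\begin{equation}\label{flow}
D\equiv\Psi_*\tilde z-\Phi_*\tilde z,\qquad \tilde\partial D=\Psi_*\tilde\chi-\Phi_*\tilde\chi,\qquad|D|\le cw' .
\end{equation}

Lemma \ref{rr}(2) gives $D^0\equiv\Psi_*\tilde z-\Phi_*\tilde z$ with $|D^0|\le2w'$. Then
$$
\kappa=\Psi_*\tilde\chi-\Phi_*\tilde\chi-\tilde\partial D^0\in\K_0(B')^{\tilde V}.
$$
Go to a stage $C$ of $B'$ at which the above equalities of KK-classes hold. If $x$ is a vertex of the block $C/w'^S$, then $\kappa(x)$ represents $[x\Psi]-[x\Phi]=0$ in $H_S$, by \eqref{rep}. The group $\K_0(C/w'^S)$ is a direct summand of the group of integer functions on these vertices. Hence $\kappa$ vanishes in $H_S\otimes\K_0(C/w'^S)$. By Lemma \ref{flat}(1), $\kappa=\tilde\partial h$ with $h_{e,k}\in G(w'_{e,k})$, where $G=\K_0(B')$.

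By \eqref{test} and $\phi_*p_\xi=\psi_*p_\xi$,
$$
|\langle\tilde\partial^{\rm t}\xi,h\rangle|=|\langle\xi,\kappa\rangle|\le6\langle|\tilde\partial^{\rm t}\xi|,w'\rangle,\qquad\xi\in\Xi .
$$
Pass to coordinates. By the choice of $\Xi$, we have $|\langle\eta,h^{(i)}\rangle|\le6\langle|\eta|,w'^{(i)}\rangle$ for every real vector $\eta$ orthogonal to the cycles. By the separation theorem, there is a real cycle $y$ with $|h^{(i)}-y|\le6w'^{(i)}$. Like $h^{(i)}$, it is supported where $w'^{(i)}\ge1$. So there is an integral cycle $y'$ with $|y-y'|\le c_0w'^{(i)}$. Subtracting these integral cycles from $h$, we get $|h|\le(6+c_0)w'$ without changing $\tilde\partial h$. Now $D=D^0+h$ satisfies \eqref{flow}.

\emph{Step 3: the matchings.} Let $C$ be a stage where \eqref{flow} holds, and fix a point $x$ of $C$ and an edge $e\in E$. List the parameters in $(0,1)$ of the summands of $x\Phi$ on $e$ as a nondecreasing sequence $(s_i)_{i\in\Z}$, extended by $0$'s on the left and $1$'s on the right. Define $(s_i')$ from $x\Psi$ in the same way. After a shift of $(s_i')$,
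\begin{equation}\label{sum}
D_{e,k}(x)=\sum_i\big(g_k(s_i')-g_k(s_i)\big),\qquad1\le k\le N .
\end{equation}
Indeed, by \eqref{flow} the two sides agree modulo $\Z$ and have the same successive differences in $k$, while a shift by one place changes the right side by one.

We claim that $|s_l-s_l'|<d/N$ for all $l$. Otherwise, by symmetry, assume $s_l'-s_l\ge d/N$. Let $t$ be the midpoint of $s_l$ and $s_l'$, and put
$$
a=\#\{i<l:s_i'\ge t\},\qquad b=\#\{i>l:s_i\le t\}.
$$
The interval $(s_l,t)$ contains $c$ disjoint intervals $W_k$. For these $k$, every term of \eqref{sum} is nonnegative and at least $1+a$ terms equal $1$. Summing over these $k$ and using \eqref{flow} and \eqref{window}, we get
$$
c(1+a)\le c\sum_k w'_{e,k}(x)\le c\,\#\{i:s_l<s_i<t\}\le cb .
$$
The same argument on $(t,s_l')$, with \eqref{window} applied to $x\psi$, gives $c(1+b)\le ca$. This is a contradiction.

Let $r$ be the average of the $g_k$ with $d<k\le N-d$, and let $\Delta_e\in\cR(C)$ be the corresponding average of the $D_{e,k}$. Then $r$ is $0$ on $[0,\frac dN]$, is $1$ on $[1-\frac dN,1]$, and has slope at most $2$. If $s_i$ or $s_i'$ is an endpoint, the claim shows that $r(s_i)=r(s_i')\in\{0,1\}$.

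Take the triples $(e,r(s_i),r(s_i'))$ for which $s_i$ and $s_i'$ both lie in $(0,1)$. They pair summands of $x\Phi\sigma_r$ with summands of $x\Psi\sigma_r$, with width at most $2d/N$ and flow $\Delta(x)$. The unpaired parts factor through $F_1$. On the edge $e$,
$$
(\sigma_r)_*\chi_v=\tilde\chi_v+\alpha_{ev}(g_1-r)+\beta_{ev}(r-g_N),
$$
so \eqref{flow} gives $(\Psi\sigma_r)_*\chi-(\Phi\sigma_r)_*\chi=\partial\Delta$. The paired summands account for all of $\partial\Delta(x)$. Hence the unpaired parts have the same multiplicities, and we have a matching.

Finally, $\|\sigma_{r_0}\sigma_r(a)-a\|\le\omega(2d/N)$ for $a\in F$. The theorem follows from Lemma \ref{match}, applied to $\Phi\sigma_r$ and $\Psi\sigma_r$.
\end{proof}

\section{The existence theorem}

In this section, we realize the $\K_1$-map by a small homomorphism and the rest of the invariant by a finite dimensional one. For a block $A$ and a tuple $\epsilon=(\epsilon_e)_{e\in E}$ of positive $\K_0$-classes, put
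$$
b(\epsilon)=\sum_e\epsilon_e(\alpha_e+\beta_e).
$$
A homomorphism $\rho$ on $A$ is \emph{$\epsilon$-small} if it is $\epsilon$-controlled and $\rho_*\chi\le b(\epsilon)$.

\begin{lemma}\label{build}
Let $A,C$ be blocks and $\epsilon\in\K_0^+(C)^E$. Let $\zeta_e\in\cT(C)$ be supported in $\epsilon_e$, and let $f\in\cR(C)^V$ satisfy $f\equiv\partial\zeta$ and $|f|\le2b(\epsilon)$. Then there is a $7\epsilon$-small homomorphism $\rho:A\to M_k(C)$, for some $k$, with $\rho_*[z_e]=[\zeta_e]$.
\end{lemma}

\begin{proof}
Write $b=b(\epsilon)$. Choose $h_e\in\cR(C)$, affine on edges, with $0\le h_e\le\epsilon_e$ and $h_e\equiv\zeta_e$ at the vertices. Replace $(f,\zeta)$ by $(f-\partial h+4b,\zeta-h)$. Then $b\le f\le7b$, and at each vertex $x$ of $C$ we have $\zeta(x)=0$ and $f(x)\in\Z^V$. Let $\rho_x$ be the representation of $F_1$ with multiplicity vector $f(x)$.

Fix an edge of $C$. Let $f_0,f_1$ be the values of $f$ at its ends, let $S$ be the set of $e$ with $\epsilon_e>0$ on it, and let $\ell_e$ be the winding number of $\zeta_e$ along it. Then $\ell\in\Z^S$ and $f_1=f_0+\partial\ell$. With $\{\cdot\}$ denoting the fractional part, put
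$$
m(t)=f_0+t\,\partial\ell-\sum_{e\in S}\big((1-\{t\ell_e\})\alpha_e+\{t\ell_e\}\beta_e\big).
$$
This vector is integral. It is nonnegative because $f_0,f_1\ge\sum_{e\in S}(\alpha_e+\beta_e)$. Define
$$
\rho_t=\bigoplus_{e\in S}\pi_{e,\{t\ell_e\}}\oplus\bigoplus_v\theta_v^{\oplus m_v(t)} .
$$
There are finitely many discontinuities, and at each of them $\rho_t$ is equivalent to its one-sided limits. The representations $\rho_0,\rho_1$ have multiplicity vectors $f_0,f_1$. So after adding zero summands and conjugating, the $\rho_t$ and $\rho_x$ form a homomorphism into some $M_k(C)$. We have $(\rho_*z_e)(t)\equiv t\ell_e$ and $(\rho_*\chi)(t)=f_0+t\,\partial\ell\le7b$.
\end{proof}

The decomposition into cyclic pieces in the next proof is a version of Elliott's argument for dimension groups with torsion \cite{Ell0}.

\begin{lemma}\label{small}
Let $A$ be a block, $B\in\fA$ and $L\ge1$. Let $y:\K_1(A)\to\K_1(B)$ be a homomorphism with $y[z_e]\in\K_1(I(w_e))$ for all $e$. Then $y$ is induced by an $\epsilon$-small homomorphism $\rho:A\to M_k(B_m)$, for some $\epsilon$ with $L\epsilon\le w$.

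If $B$ is K-pure, $\rho$ can be chosen to factor through a finite direct sum of matrix algebras over $C(\T)$ and the $\dd_q$. If moreover $\K_1(B)$ is torsion free, only $C(\T)$ is needed.
\end{lemma}

\begin{proof}
By Lemma \ref{rr}(3), we can represent $y[z_e]$ by some $\zeta_e$ supported in a class $\epsilon_e'$ with $7L\epsilon_e'\le w_e$. Each $(\partial\zeta)_v$ is supported in $b(\epsilon')_v$ and has zero class in $\K_1(B)$. So Lemma \ref{rr}(2) provides the $f$ needed in Lemma \ref{build}. This proves the first assertion, with $\epsilon=7\epsilon'$.

Now let $B$ be K-pure. Call a homomorphism $y':\K_1(A)\to\K_1(B)$ \emph{elementary} if there are $T\subset E$ and $g\in\bigcap_{e\in T}\K_1(I(w_e))$ such that $y'$ has range in $\Z g$ and $y'[z_e]=0$ for $e\notin T$. We claim that $y$ is a finite sum of elementary maps.

List the nonempty subsets $T_1,T_2,\dots$ of $E$ in order of nondecreasing size. Put $I_T=\bigcap_{e\in T}I(w_e)$ and $J_i=\sum_{l\ge i}I_{T_l}$. Suppose that $y[z_e]\in\K_1(I(w_e)\cap J_i)$ for all $e$, as is the case for $i=1$. Consider the induced map $\bar y$ into
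$$
\K_1(J_i)/\K_1(J_{i+1})\cong\K_1(I_{T_i})/\K_1(I_{T_i}\cap J_{i+1}).
$$
For $e\notin T_i$ we have $I(w_e)\cap J_i=\sum_{l\ge i}I_{T_l\cup\{e\}}\subset J_{i+1}$, so $\bar y[z_e]=0$. The range of $\bar y$ is a finite direct sum of cyclic groups. By purity, their generators lift to elements of $\K_1(I_{T_i})$ of the same orders. So $\bar y$ lifts to a sum of elementary maps. Subtracting this sum from $y$, we obtain our hypothesis for $i+1$. The claim follows by induction, since $J_i$ is eventually zero.

Write $y=y_1+\dots+y_s$ with $y_i$ elementary, and rename the corresponding data $T_i$ and $g_i\neq0$. Let $Z_i=\dd_q$ if $g_i$ has finite order $q$, and $Z_i=C(\T)$ otherwise, so that $\K_1(Z_i)\cong\Z g_i$. Apply Lemma \ref{build} with $C=Z_i$, taking $\epsilon_e=M[1]$ for $e\in T_i$ and $\epsilon_e=0$ otherwise. For $M$ large, it gives a $7\epsilon$-small map $\lambda_i:A\to M_k(Z_i)$ inducing $y_i$. We use the same $M$ for all $i$.

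An $\eta$-small homomorphism on $Z_i$ sends $[1]$ to a class bounded by a fixed multiple of $\eta$. So Lemma \ref{rr}(3) and the first assertion give $\mu_i:Z_i\to M_{k'}(B_m)$, inducing the inclusion of $\Z g_i$, with
$$
7MLs\,[\mu_i(1)]\le w_e,\qquad e\in T_i .
$$
Then $\rho=\bigoplus_i(\mathrm{id}_{M_k}\otimes\mu_i)\lambda_i$ induces $y$. It is $\epsilon$-small for $\epsilon_e=7M\sum_{i:e\in T_i}[\mu_i(1)]$, and $L\epsilon\le w$ by unperforation.
\end{proof}

\begin{theorem}\label{exist}
Let $B,B'\in\fA$ and let $\gamma:\Inv(B)\to\Inv(B')$ be a morphism. For every $n$ there is a homomorphism $\phi:B_n\to B_m'$ inducing $\gamma\circ\Inv(\iota):\Inv(B_n)\to\Inv(B')$.

If $B'$ is K-pure, $\phi$ can be chosen to factor through a finite direct sum of matrix algebras over $\mathbb C$, $C(\T)$ and the $\dd_q$. The $\dd_q$ are not needed if moreover $\K_1(B')$ is torsion free.
\end{theorem}

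\begin{proof}
Let $A=B_n$ and $j=\iota\sigma_r$, where $r$ is $0$ on $[0,\frac13]$, $1$ on $[\frac23,1]$, and affine in between. By Lemma \ref{rr}(1), there are $w_e\in\K_0^+(B)$ such that $j$ is $w$-controlled and
\begin{equation}\label{mass}
w_e(x)\le\#_e(x\iota,(0,1)).
\end{equation}
Put $w'=\gamma(w)$, $G=\K_0(B')$ and $G_S=\K_0(B'/w'^S)$, and define
$$
\eta_S=\gamma_{w^S}\circ\uK(j_S)\in\KK(A_S,B'/w'^S).
$$
The class $j_*[z_e]$ vanishes in $\K_1(B/w_e)$, so $\gamma_0j_*[z_e]\in\K_1(I(w_e'))$. By Lemma \ref{small}, the map $\gamma_0j_*$ on $\K_1(A)$ is induced by an $\epsilon$-small homomorphism $\rho$ with $3\epsilon\le w'$.

The classes $\eta_S-\KK(\rho_S)$ vanish on $\K_1(A_S)$, so they lie in $H_S\otimes G_S$ by \eqref{kk}. They are compatible as $S$ varies. By Lemma \ref{flat}(2), they are the images of a single $\kappa\in G^V$. We shall make $\kappa$ positive.

Let $\xi\in\K_0^+(A_S)$, that is, $\xi\in\Z_+^V$ and $\langle\xi,\alpha_e\rangle=\langle\xi,\beta_e\rangle$ for $e\in S$. By \eqref{mass} we have $(j_S)_*\xi\ge\sum_{e\in S}\langle\xi,\beta_e\rangle w_e$ in $\K_0(B/w^S)$. Since $\rho$ is $\epsilon$-small, $(\rho_S)_*\xi\le2\sum_{e\in S}\langle\xi,\beta_e\rangle\epsilon_e$ in $G_S$. Positive classes lift from quotients, so $\gamma_{w^S}$ is positive on $\K_0$. Hence
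$$
\langle\xi,\kappa\rangle\ge\sum_{e\in S}\langle\xi,\beta_e\rangle(w_e'-2\epsilon_e)\qquad\text{in }G_S .
$$
The monoids $\K_0^+(A_S)$ are finitely generated, so we may pass to coordinates in which all these inequalities hold, as well as $0\le3\epsilon\le w'$.

Fix a coordinate $i$ and let $S=\{e:w_e'^{(i)}>0\}$. Then $(w_e'-2\epsilon_e)^{(i)}\ge1$ for $e\in S$. So $\kappa^{(i)}-\sum_{e\in S}\beta_e$ pairs nonnegatively with every vector in $\R_+^V$ orthogonal to $\partial\R^S$. By Farkas' lemma, there is $D\in\R^S$ with $\kappa^{(i)}+\partial D\ge\sum_{e\in S}\beta_e$. Therefore
$$
\kappa^{(i)}+\partial\lfloor D\rfloor=\kappa^{(i)}+\partial D-\sum_{e\in S}\{D_e\}(\beta_e-\alpha_e)\ge0 .
$$
Making this change in every coordinate does not alter the image of $\kappa$ in any $H_S\otimes G_S$. So we may assume that $\kappa_v=[q_v]$ for projections $q_v$ over a finite stage. Put
$$
\phi=\rho\oplus\bigoplus_v\theta_v\otimes q_v .
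$$
Then $\phi$ is $w'$-controlled and $\KK(\phi_S)=\eta_S$ for all $S$. Taking $S=E$, we get $[\phi(1)]=\gamma[\iota(1)]\in\Sigma B'$. By cancellation, we can conjugate $\phi$ into some $B_m'$.

Let $p\in\K_0^+(A)$, and let $S$ be the set of edges on which $p$ vanishes. By \eqref{mass}, $w_e\le\iota_*p$ for $e\notin S$, so $B/\iota_*p$ is a quotient of $B/w^S$. The algebra $A/p$ is a direct summand of $A_S$, and $\sigma_r$ acts trivially on its total K-theory. So $\KK(\phi_S)=\eta_S$ implies that $\phi$ induces $\gamma_{\iota_*p}\circ\iota_*$ on $\uK(A/p)$.

For the last assertions, choose $\rho$ as in the second part of Lemma \ref{small}. The other summand of $\phi$ factors through $F_1$. Before conjugating, cut the intermediate algebra down by the image of $1_A$; this does not change its form.
\end{proof}

\section{Classification and the K-pure case}

\begin{theorem}\label{class}
Let $B,B'\in\fA$. Every morphism $\gamma:\Inv(B)\to\Inv(B')$ is induced by a homomorphism $B\to B'$, unique up to approximate unitary equivalence by unitaries in the unitization of $B'$. If $\gamma$ is an isomorphism, it is induced by an isomorphism.
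\end{theorem}

\begin{proof}
Suppose that $\phi,\psi:B\to B'$ induce $\gamma$. Their restrictions to any $B_{n'}$ are approximated by homotopic maps through finite stages of $B'$. So Theorem \ref{uniq} shows that $\phi$ and $\psi$ are approximately unitarily equivalent.

For existence, fix a dense sequence in each $B_n$. Let $F_k\subset B_k$ consist of the images of the first $k$ terms of the first $k$ sequences. Choose increasing $n_k$ as in Theorem \ref{uniq} for $F_k$ and $2^{-k}$, and choose $\phi_k:B_{n_k}\to B'$ as in Theorem \ref{exist}. After conjugating successively, $\phi_k$ and $\phi_{k+1}\iota$ agree to within $2^{-k}$ on the image of $F_k$. So the $\phi_k$ converge to a homomorphism $\phi:B\to B'$. On each $B_n$, it is homotopic to $\phi_k\iota$ for large $k$. By continuity of total K-theory, $\Inv(\phi)=\gamma$.

If $\gamma$ is an isomorphism, lift $\gamma^{-1}$ to $\psi$. Then $\psi\phi$ and $\phi\psi$ are approximately inner. By Elliott's intertwining argument \cite[Corollary 2.3.4]{Ror}, $\phi$ is approximately unitarily equivalent to an isomorphism.
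\end{proof}

In particular, homotopy equivalent algebras in $\fA$ are isomorphic.

\begin{theorem}\label{pure}
For $B\in\fA$, the following are equivalent: $B$ is K-pure; $B$ is an AD algebra; $B$ is an A$\mathcal{HD}$ algebra. Moreover, $B$ is an AT algebra if and only if $\K_1(B/I)$ is torsion free for every ideal $I$.
\end{theorem}

\begin{proof}
AD algebras are A$\mathcal{HD}$ algebras, and it is known that A$\mathcal{HD}$ algebras of real rank zero are K-pure (see \cite[Section 3]{AEGL}). Indeed, in their building blocks every ideal generated by projections is a direct summand.

Suppose that $B$ is K-pure. Given a finite set $F\subset B_n$ and $\varepsilon>0$, take $n'$ from Theorem \ref{uniq}. Apply Theorem \ref{exist} to $B_{n'}$ and the identity of $\Inv(B)$, and compare the resulting map with $\iota$ by Theorem \ref{uniq}. This gives homomorphisms
$$
B_n\to Z\to B_m
$$
whose composition is within $\varepsilon$ of $\iota$ on $F$. Here $Z$ is a finite direct sum of matrix algebras over $\mathbb C$, $C(\T)$ and the $\dd_q$. Repeat this with summable tolerances and sufficiently large finite sets to obtain
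$$
B_{n_1}\to Z_1\to B_{n_2}\to Z_2\to\cdots .
$$
By approximate intertwining \cite[Section 2.3]{Ror}, the limit of this sequence is $B$. So $B\cong\varinjlim Z_k$.

If every $\K_1(B/I)$ is torsion free, then $B$ is K-pure, since the groups $\K_0(B/I)$ are always torsion free. No $\dd_q$ then occurs in the $Z_k$, and $B$ is an AT algebra. Conversely, quotients of AT algebras have torsion free $\K_1$.
\end{proof}

For a block with one edge and an ideal $I$ generated by projections, the image of $\K_1(I)$ is zero or the whole $\K_1$-group. So real rank zero limits of direct sums of such blocks are K-pure, as noted in \cite{AEGL}. By Theorem \ref{pure}, the algebras of \cite{AELL,ALZ} are AD algebras.

The next result extends a theorem of Eilers on AD algebras \cite{Ei2}; see \cite{Be} for a purely infinite analogue. Recall that $(p,y)\in\K_*(B)$ is positive when $p\ge0$ and $y\in\K_1(I(p))$.

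\begin{corollary}\label{finite}
If $B,B'\in\fA$ have finitely many ideals, every isomorphism of their scaled ordered $\K_*$-groups is induced by an isomorphism $B\cong B'$.
\end{corollary}

\begin{proof}
The given isomorphism identifies the ideal lattices and the groups $\K_*(B/J)$. Put $Y(J)=\K_0(B/J;\Q/\Z)$ and $Q(J)=\K_0(B/J)\otimes\Q/\Z$. There is an exact sequence
$$
0\to Q(J)\to Y(J)\to\operatorname{tor}\K_1(B/J)\to0 .
$$
As $\K_0(B/J)$ is torsion free, $\K_0(B/J;\Z_n)$ is the $n$-torsion of $Y(J)$, and $\K_1(B/J;\Z_n)=\K_1(B/J)\otimes\Z_n$. So the sequence and the groups $\K_*(B/J)$ determine the $\Lambda$-module $\uK(B/J)$. By Theorem \ref{class}, it suffices to split the sequence naturally in $J$.

For a primitive ideal $P$, let $P^+$ be the smallest ideal strictly containing $P$. The subgroup $Q_P=\K_0(P^+/P)\otimes\Q/\Z$ of $Y(P)$ is divisible, so we can choose a retraction onto it. The compositions $Y(J)\to Y(P)\to Q_P$ give a natural map $Y(J)\to\bigoplus_{P\supset J}Q_P$. With respect to a composition series of $B/J$, its restriction to $Q(J)$ is triangular with isomorphisms on the diagonal. Composing with the inverse of this restriction, we get a natural retraction $Y(J)\to Q(J)$.
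\end{proof}

\section{Obstruction in dimension two}

In this section, we prove Theorem \ref{C}. We use the alternating construction of Dadarlat and Loring \cite{DL3}, as in \cite[Section 4]{AEGL}. The input is a pair of maps which the total K-theory of ideals and quotients cannot tell apart. That total K-theory can miss ideal-related KK-classes was observed by Eilers, Restorff and Ruiz \cite{ERR1,ERR2}.

\begin{example}\label{ex}
Define blocks $A$ and $A'$ with one-dimensional vertices and two edges each. We write an edge as $\alpha_e\to\beta_e$:
\begin{align*}
A:&\qquad e_1:2a_0\to2a_1,\qquad e_2:a_0+2b_0\to a_1+2b_1;\\
A':&\qquad e_1:4a_0\to4a_1,\qquad e_2:2a_0+b\to2a_1+b .
\end{align*}
(The block $A$ is a variant of \cite[Example 6.1]{AEGL}.) In each, let $p$ be a projection of rank $0$ at $a_0,a_1$ and rank $1$ at the other vertices. Then
$$
pAp\cong A/p\cong\dd_2,\qquad pA'p\cong C(\T),\qquad A'/p\cong\dd_4 ,
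$$
and $\K_1(A')=\Z^2/\Z(4,2)$. The class $t=[z_{e_2}]$ generates the infinite cyclic $\K_1$-group of the ideal $I(p)\subset A'$, and
\begin{equation}\label{t}
2t\in4\K_1(A'),\qquad t\notin2\K_1(A').
\end{equation}

Let $C=A'\otimes C(\T)$, a 2-NCCW complex, and write $p$ also for $p\otimes1$. For $X\in\{A,C\}$, let $I_X$ be the ideal generated by $p$. The map $\K_*(X)\to\K_*(X/I_X)$ is onto. Choose irreducible representations $x_n,y_n$ of $X$ such that every tail of $(x_n)$ is dense in the spectrum of $X/I_X$, and every tail of $(y_n)$ is dense in that of $I_X$. Let $X_\infty$ be the limit of copies of $X\otimes\cK$ under the maps
$$
\tau_n(h)=h\oplus\big(x_n(h)\otimes1_X\ \oplus\ y_n(h)\otimes p\big)^{\oplus4}.
$$

By density, the limit of the ideals $I_X\otimes\cK$ is the only nontrivial ideal of $X_\infty$. This ideal and its quotient are simple limits of Goodearl type \cite{Go}. In their unital corners, a composition of $k$ connecting maps is the sum of a finite dimensional map and an identity summand of relative rank at most $5^{-k}$. So these corners are tracially AF, and hence have real rank zero and stable rank one \cite{Lin}. They are $\mathcal Z$-stable by \cite{W}. The boundary maps vanish, so $X_\infty$ has all three properties, by \cite[Proposition 4]{LR} and \cite[Theorem 4.3]{TW}.

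Let $J$ be the nontrivial ideal of $C_\infty$. The maps $\tau_n$ respect the decomposition $\K_0(C)=\K_0(A')\oplus\K_1(A')$ and are the identity on the second summand. So $\K_0(J)$ is torsion free and contains $t$, and \eqref{t} holds with $\K_0(C_\infty)$ in place of $\K_1(A')$.

Write $t=[R_1]-[R_0]$ with projections $R_0,R_1\in I_C\otimes\cK$ and $[R_0]\in2\K_0(I_C)$. For $i=0,1$, define $\phi_i:A\otimes\cK\to C\otimes\cK\subset C_\infty$ by
$$
\phi_i=\theta_{a_0}\otimes(R_{1-i}\oplus1_C)\ \oplus\ \theta_{a_1}\otimes R_i\ \oplus\ \theta_{b_0}\otimes p .
$$
For a sequence $\nu=(\nu_m)_{m\ge1}$ in $\{0,1\}$, let $\cE^\nu$ be the limit of the algebras $(A\otimes\cK)\oplus C_\infty^{\,n}$, $n\ge0$, under
$$
(a,d_1,\dots,d_n)\mapsto(\tau_n(a),d_1,\dots,d_n,\phi_{\nu_{n+1}}(a)).
$$
It is an extension of $A_\infty$ by $c_0(\mathbb N,C_\infty)$ with trivial boundary maps. So it is $\mathcal Z$-stable, of real rank zero and of stable rank one. It is stable by \cite{HR}.

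The unit of $A$ at stage $0$ is full in $\cE^\nu$; let $E^\nu$ be the corresponding corner. As the $\phi_i$ take values in the first stage of $C_\infty$, the algebra $E^\nu$ is a limit of corners of $(A\oplus C^n)\otimes\cK$. These corners are 2-NCCW complexes.
\end{example}

\begin{theorem}\label{two}
Let $\nu=(0,0,0,\dots)$ and $\nu'=(0,1,0,1,\dots)$. There is an isomorphism between the ideal lattices of $E^\nu$ and $E^{\nu'}$, together with isomorphisms between the ordered total K-theories of all corresponding subquotients, which respect the class of the unit and all inclusion, quotient and boundary maps. But $E^\nu$ and $E^{\nu'}$ are not stably isomorphic.
\end{theorem}

\begin{proof}
\emph{The invariants agree.} The maps $\phi_0,\phi_1$ have the same KK-class as maps $I_A\to J$. Since $t\in\K_0(J)$, they also have the same class as maps $A/I_A\to C_\infty/J$. In $\KK(A,C_\infty)$ their difference is $(a_1-a_0)\otimes t$. In the group $H_E$ of $A$ we have
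$$
a_1-a_0=-2(b_1-b_0),\qquad4(b_1-b_0)=0 ,
$$
so this difference vanishes by \eqref{t}.

Number the three ideals of $A_\infty$, and those of $C_\infty$, by $0,1,2$ in increasing order. An ideal of $\cE^\nu$ is determined by its image $Y$ in $A_\infty$ and its components $Y_m$ in the copies of $C_\infty$. Since ideals are generated by projections, the only constraint is that $Y_m\ge Y$ for large $m$. The ideal is then the limit, over large $n$, of the corresponding ideals at stage $n$. The same description holds for $\nu'$.

Corresponding subquotients are thus limits of the same algebras. Their connecting maps differ only in the map induced by $\phi_0$ or $\phi_1$. This map is zero or factors through one of the three maps considered above. So the two systems of ordered total K-theory groups are identical, together with all natural maps and the class of $1_A$.

\emph{A homotopy invariant.} Put
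$$
\Gamma=\big(\K_0(C_\infty)\oplus\K_0(J)\big)\big/\{(2h_1+h_2,\,2h_2):h_1\in\K_0(C_\infty),\ h_2\in\K_0(J)\}.
$$
Then $4\Gamma=0$ and $2(t,0)=0$. Also $(t,0)\ne0$, since $\K_0(J)$ is torsion free and $t\notin2\K_0(C_\infty)$.

Let $\psi:A\to C_\infty$ factor through $F_1$, with $\psi(p)\in J$. Let $\kappa_v$ be the class of the image of the minimal projection of $F_1$ at $v$, and put
$$
c(\psi)=(\kappa_{a_1},\kappa_{b_1})\in\Gamma .
$$
A homotopy between two such maps sends the ideal $C_0((0,1),F_2)$ into the suspension of $C_\infty$. It sends the summand for $e_2$ into the suspension of $J$, since this summand lies in $I_A$. By naturality of the exponential map, $\kappa$ changes by $\partial(h_1,h_2)$ with $h_1\in\K_0(C_\infty)$ and $h_2\in\K_0(J)$. So $c$ is a homotopy invariant.

We extend $c$ to maps homotopic to those above. These include all finite dimensional maps sending $p$ into $J$. The invariant is additive, and its vanishing is preserved by automorphisms of $C_\infty$. We have $c(\phi_0)=([R_0],0)=0$. Any composition of the $\tau_n$ on $A\otimes\cK$ has the form $\mathrm{id}\oplus\eta^{\oplus4}$ with $\eta$ preserving $I_A\otimes\cK$. Hence, for every $\psi':A\to A\otimes\cK$ with $\psi'(p)\in I_A\otimes\cK$,
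\begin{equation}\label{mod4}
c(\phi_i\tau_m\cdots\tau_n\psi')=c(\phi_i\psi').
\end{equation}

\emph{The algebras differ.} Let $\pi_m$ be the projection onto the $m$-th copy of $C_\infty$, and let $\bar A_\infty$ be the simple quotient of $A_\infty$. Consider the following property of $\cE\in\{\cE^\nu,\cE^{\nu'}\}$.

\smallskip
$(*)$ \emph{There is $\psi:A\to\cE$ which induces a map $A/I_A\to\bar A_\infty$ that is nonzero on $\K_1$, and for which $c(\pi_m\psi)$ is defined and zero for all large $m$.}
\smallskip

By the description of the ideals, the copies of $C_\infty$ are exactly the indecomposable direct summands of $\cE$. An isomorphism $\cE^\nu\cong\cE^{\nu'}$ must permute them, so it preserves $(*)$. The algebra $\cE^\nu$ has $(*)$: take the inclusion of $A$ at stage $0$ and use \eqref{mod4}.

Suppose that $\psi$ witnesses $(*)$ for $\cE^{\nu'}$. By semiprojectivity, we may assume that it maps into some stage $n$, with first component $\psi':A\to A\otimes\cK$. Then $\psi'(p)\in I_A\otimes\cK$, and the induced map $\bar\psi':\dd_2\to\dd_2\otimes\cK$ is nonzero on $\K_1$. By \eqref{mod4}, $c(\phi_0\psi')=c(\phi_1\psi')=0$.

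Slide each representation $\theta_{a_i}\psi'$ of $\dd_2$ to the vertices, and let $\lambda_i$ be the resulting multiplicity of $\theta_{a_1}$. Then
$$
c(\phi_1\psi')-c(\phi_0\psi')=(\lambda_1-\lambda_0)(t,0).
$$
Identify $\K_0(\dd_2;\Z_2)$ with $\Z_2^2$ by evaluation at $a_0,a_1$. The Bockstein map onto $\K_1(\dd_2)=\Z_2$ has the diagonal as its kernel, and $\bar\psi'_*(0,1)=(\lambda_0,\lambda_1)$. As $\bar\psi'$ is nonzero on $\K_1$, the integer $\lambda_1-\lambda_0$ is odd. This gives $(t,0)=0$, a contradiction. Hence $\cE^\nu\not\cong\cE^{\nu'}$.
\end{proof}

\end{document}
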